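\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mn}{\mathcal{M}_{nn}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Definition}{Definition}

\title{Which Biased Permutations Mix Rapidly?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nearest-neighbor transposition chain repeatedly picks two adjacent items $i,j$ of a permutation and puts $i$ first with probability $p_{i,j}$. Several sufficient conditions for rapid mixing are known. We give conditions that are necessary and sufficient in two settings. In both, the probabilities stay away from $0$ and $1$, but they need not be monotone or positively biased.

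The first setting is that of bounded $k$-classes, with any number of classes and with biases in either direction. For every family of such parameter sets that is closed under deleting items, the worst-case relaxation time is $\Theta(n)$, is $\Theta(n^3)$, or is at least exponential. The last case occurs exactly when the family contains arbitrarily large copies of one explicit obstruction. Without the $k$-class assumption, we determine all deletion-closed families that relax asymptotically faster than the unbiased shuffle.

In the second setting the log-odds $\ln(p_{i,j}/p_{j,i})$, $i<j$, are drawn independently from a fixed distribution. Apart from the unbiased shuffle, the chain mixes in polynomial time with high probability if and only if this distribution has nonzero mean. In particular, the chain samples the posterior of the noisy sorting model in polynomial time, from any start and at every fixed error rate below $1/2$.
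\end{abstract}

\section{Introduction}
Exchanging adjacent items is the simplest way to randomize a list. Suppose we are given probabilities $\p=\{p_{i,j}\}$ with $p_{i,j}+p_{j,i}=1$. The nearest-neighbor chain $\mn$ picks two adjacent items $i,j$ and puts $i$ first with probability $p_{i,j}$. It models self-organizing lists, exclusion processes with many species, and sorting with unreliable comparisons. Its mixing time is $\Theta(n^3\log n)$ in the unbiased case~\cite{wilson}, and $\Theta(n^2)$ when $p_{i,j}=p>1/2$ for all $i<j$~\cite{BBHM}. The basic problem is to decide for which $\p$ the mixing time is polynomial.

Work on this problem has concentrated on \emph{positively biased} sets, in which $p_{i,j}\ge1/2$ for all $i<j$. Bhakta et al.~\cite{BMRS} showed that positive bias alone is not enough. Call a positively biased set \emph{monotone} if, for $i<j$, the value $p_{i,j}$ is nondecreasing in $j$ and nonincreasing in $i$. Fill~\cite{Fill} conjectured that monotone sets mix rapidly. Following work of Haddadan and Winkler~\cite{HW} on three classes, Miracle and Streib~\cite{MS} studied \emph{bounded $k$-classes}. Here the items fall into $k$ classes of interchangeable items, and the probabilities between classes stay away from $1/2$. Assuming positive bias and a weak form of monotonicity, they proved a mixing time bound of $O(n^{2k+6}\log k)$. Miracle, Streib and Streib~\cite{MSS} later made the exponent independent of $k$ when all classes are large.

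Two recent papers go much further. Greaves and Zhu~\cite{GZ} proved Fill's conjecture (see also~\cite{JM}). Gheissari, Lee and Vigoda~\cite{GLV} proved $\Theta(n^2)$ mixing, without monotonicity, when $p_{i,j}>1/2+\epsilon$ for all $i<j$. They ask what more general conditions ensure rapid mixing. All of these conditions are only sufficient, and each requires every pair of items to respect one common order. So the goal set out in~\cite{MS}, a description of the rapidly mixing parameter sets, has remained open.

\textbf{\underline{Our Main Result}. }We give such a description for families of bounded $k$-classes, with no assumption on $k$ or on the directions of the biases. Since classes may be singletons, this includes all parameter sets whose probabilities stay away from $0$, $1/2$ and $1$. We require the family to be \emph{hereditary}, that is, closed under deleting items. Monotonicity, positive bias and the hypothesis of~\cite{GLV} are all preserved by deletion.

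Say that $i$ \emph{beats} $j$ if $p_{i,j}>1/2$. A \emph{trap of order $m$} consists of an item $v$ and two sets $X,Y$ of $m$ items, such that $v$ beats all of $X$, all of $X$ beats all of $Y$, and all of $Y$ beats $v$. The item $v$ is then stable at both ends of the list and has difficulty crossing the middle. We prove that this is the only obstruction (Theorem~\ref{thm:tri}):
\begin{itemize}
\item If the family has traps of every order, its worst-case relaxation time is $e^{\Omega(n)}$.
\item Otherwise every member has relaxation time $\Theta(ns^2)$, where $s$ is the size of its largest class.
\end{itemize}
For hereditary families with arbitrary ties and arbitrarily weak biases, we show that the relaxation time is either $\Theta(n)$ or $\Omega(n^3)$ (Theorem~\ref{thm:fast}). The first case holds exactly when the hypothesis of~\cite{GLV} is satisfied up to boundedly many exceptions per item. For these general families we do not locate the boundary between polynomial and exponential time. Traps cannot describe it, since the slow examples of~\cite{BMRS} contain none.

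\textbf{\underline{Random Parameter Sets}. }A typical parameter set behaves much better than its worst restrictions. Let the log-odds $\ln(p_{i,j}/p_{j,i})$, $i<j$, be independent samples from a fixed bounded distribution that is not concentrated at $0$. If the mean is nonzero, we prove that $\mn$ mixes in polynomial time with high probability (Theorem~\ref{thm:pos}). This holds even though every item may be biased the wrong way against a constant fraction of the others. If the mean is zero, the mixing time is $e^{\Omega(\sqrt n)}$ with high probability (Theorem~\ref{thm:zero}).

One application is to noisy sorting, in which each pair is compared once and each answer is wrong with a fixed probability. Braverman and Mossel~\cite{BM} find the most likely order in polynomial time by dynamic programming. We show that random adjacent swaps sample the entire posterior in polynomial time (Corollary~\ref{cor:noisy}). This differs from the model of~\cite{GGL}, where the errors are redrawn at every comparison and the bias is therefore constant.

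\textbf{\underline{Techniques}. }As in~\cite{BBHM,BMRS,MS,GLV}, we cut the items into a low set and a high set and view their interleaving as a staircase walk. When some pairs are biased the wrong way, this walk is no longer dominated by a biased exclusion process. We use estimates on the stationary weight of staircases instead. We combine them with canonical paths in the style of Jerrum and Sinclair~\cite{JS} and with a finite-size criterion of the kind introduced by Knabe~\cite{Knabe} and by Gosset and Mozgunov~\cite{GM}. A Ramsey argument shows that these tools apply whenever large traps are absent.

For random parameters the difficulty is that the starting permutation may depend on the disorder. We show that \emph{every} permutation that is far from sorted admits a large gain in weight across a barrier of height $O(\log n)$. For mean zero we plant an approximate trap by a change too small to detect, and conclude that one was already present.

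\section{The Markov Chain $\mn$ and Its Restrictions}\label{sec:prelim}
Let $V$ be a set of $n$ items. A permutation $\sigma=(\sigma(1),\dots,\sigma(n))$ lists them from left to right.

\vspace{.1in}
\noindent{\bf The Nearest Neighbor Markov chain $\mn$}

\vspace{.05in}
\noindent{\tt From the current permutation $\sigma$:}
\begin{itemize}
\item Pick $a\in\{1,\dots,n-1\}$ uniformly, and let $i=\sigma(a)$ and $j=\sigma(a+1)$.
\item Exchange $i$ and $j$ with probability $p_{j,i}$, and otherwise keep $\sigma$.
\end{itemize}

The chain is reversible with respect to $\pi(\sigma)\propto\prod_{a<b}p_{\sigma(a),\sigma(b)}$. Put $g_{ij}=\ln(p_{i,j}/p_{j,i})$ and $g_{ii}=0$. \emph{Throughout the paper, $|g_{ij}|\le B$ for a constant $B$.} We write $g(i,X)=\sum_{j\in X}g_{ij}$ for a set $X$ of items, and $g(F)=\sum_{(i,j)\in F}g_{ij}$ for a set $F$ of pairs.

Label the items $1,\dots,n$. An \emph{inversion} of $\sigma$ is a pair $(i,j)$ with $i<j$ and $j$ to the left of $i$. Then $\pi(\sigma)\propto e^{-H(\sigma)}$, where the \emph{energy} $H(\sigma)$ is the sum of $g_{ij}$ over all inversions. Sliding $i$ to the left across a set $X$ lowers $H$ by $g(i,X)$. Sliding it to the right across $X$ raises $H$ by $g(i,X)$.

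Let $I-E_a$ be the operator that resamples the order of the items in positions $a,a+1$. The $E_a$ are orthogonal projections in $L^2(\pi)$, and $E_a$ commutes with $E_b$ when $|a-b|\ge2$. With $L=\sum_aE_a$, the transition matrix is $I-L/(n-1)$, which is positive semidefinite. Define
\[
\cE(f)=\langle f,Lf\rangle=\sum_{\{\sigma,\sigma'\}}\frac{\pi(\sigma)\pi(\sigma')}{\pi(\sigma)+\pi(\sigma')}\,(f(\sigma)-f(\sigma'))^2,
\qquad
\cD(f)=\sum_{(\sigma,\sigma')}\pi(\sigma)(f(\sigma)-f(\sigma'))^2 .
\]
The sums run over unordered and ordered pairs, respectively, that differ by one adjacent swap. We have $4\cE\le\cD\le4e^B\cE$. The \emph{relaxation time}, or inverse spectral gap, is
\[
\trel=(n-1)R(\p),\qquad\text{where}\quad R(\p)=\sup_f\frac{\Var_\pi f}{\cE(f)}
\]
and $R(\p)=0$ if $n=1$. Let $\tmix$ be the time needed to come within total variation distance $1/4$ of $\pi$ from the worst start. Since $\ln(1/\min\pi)=O(n^2)$, the standard bounds~\cite[Chapter 12]{LP} give $(\trel-1)\ln2\le\tmix\le O(n^2)\,\trel$. So $\mn$ mixes in polynomial time if and only if $R(\p)$ is polynomially bounded.

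The \emph{restriction} of $\p$ to $X\subseteq V$ keeps the $p_{i,j}$ with $i,j\in X$. We write $\pi_X$ for its stationary distribution, and $\sigma|_X$ for the order that $\sigma$ induces on $X$. Given everything outside an interval of positions, the set $X$ of items inside the interval is ordered according to $\pi_X$.

\begin{Definition}
A \emph{hereditary family} $\F$ is a collection of parameter sets, with a common bound $B$ and with members of every size, that is closed under relabeling and restriction. We let $T_\F(n)$ be the supremum of $\trel$ over its members with $n$ items.
\end{Definition}

\begin{Definition}
The set $\p$ is an \emph{$\epsilon$-bounded $k$-class} if $V$ is partitioned into $k$ classes such that $g_{ij}$ depends only on the classes of $i$ and $j$, vanishes within each class, and satisfies $|g_{ij}|\ge\epsilon$ between classes.
\end{Definition}

Both of our slow mixing results come from following a single item.

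\begin{Lemma}\label{lem:single}
Fix $v\in V$, and let $w(x)$ be the $\pi$-probability that exactly $x$ items precede $v$. Let $T_x$ be the set of the first $x$ items in a sample from $\pi_{V\setminus v}$. For $1\le x\le n-1$,
\[
\frac{w(x)}{w(0)}=\E\,e^{-g(v,T_x)}\qquad\text{and}\qquad R(\p)\ge\frac{\min\{w(0),w(n-1)\}}{2w(x)} .
\]
\end{Lemma}
\begin{proof}
For the identity, slide $v$ from the front across $T_x$. For the inequality, let $f$ indicate that at least $x$ items precede $v$. Then $\Var f\ge\frac12\min\{w(0),w(n-1)\}$ and $\cE(f)\le w(x)$.
\end{proof}

\section{Nearly Ordered Parameter Sets Mix Rapidly}\label{sec:upper}
We begin with a sufficient condition.

\begin{Definition}
The set $\p$ is \emph{$(\epsilon,\Delta,s)$-ordered} if the items can be labeled $1,\dots,n$, and the labels cut into consecutive intervals $V_1,\dots,V_k$ of size at most $s$, so that the following hold.
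\begin{enumerate}
\item The restriction of $\p$ to each $V_c$ is monotone (for example, unbiased).
\item Each item lies in at most $\Delta$ \emph{exceptional} pairs. These are the pairs $i<j$ from different intervals with $g_{ij}<\epsilon$.
\end{enumerate}
\end{Definition}

\begin{theorem}\label{thm:upper}
Let $\epsilon>0$. If $\p$ is $(\epsilon,\Delta,s)$-ordered, then $\trel\le Cns^2$, where $C$ depends only on $\epsilon$, $\Delta$ and $B$.
\end{theorem}

In this section $C$ denotes such a constant, and its value may change from line to line. The hypothesis passes to all restrictions of $\p$. Inside the intervals we use the following result. Section~\ref{sec:traps} needs only its classical unbiased case~\cite{wilson}.

\begin{theorem}[\cite{GZ}]\label{thm:GZ}
A monotone parameter set on $m\ge2$ items has $R\le(1-\cos(\pi/m))^{-1}\le m^2$.
\end{theorem}

\subsection{Separating Low Items from High Items.}
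Given a \emph{threshold} $r$, call the items $i\le r$ \emph{low} and the others \emph{high}. A \emph{staircase} is a set $F$ of (low, high) pairs whose \emph{rows} $\{j:(i,j)\in F\}$ are totally ordered by inclusion. The inversions of $\sigma$ between low and high items form a staircase $F_r(\sigma)$. Let $U_r\sigma$ be the concatenation of $\sigma|_{\le r}$ and $\sigma|_{>r}$. Then
\begin{equation}\label{eq:U}
\pi(\sigma)=e^{-g(F_r(\sigma))}\,\pi(U_r\sigma).
\end{equation}
Given $U_r\sigma$, we can recover $\sigma$ from the integer partition formed by the row lengths of $F_r(\sigma)$. Recall that an integer $t$ has at most $e^{3\sqrt t}$ partitions.

\begin{Lemma}\label{lem:cut}
Let $r$ be the right endpoint of one of the intervals $V_c$.
\begin{enumerate}
\item[(a)] For every $\eta$, we have $\pi\{\sigma:U_r\sigma=\eta\}\le C\pi(\eta)$.
\item[(b)] For every $f$, the expectation $\E_\pi(f(\sigma)-f(U_r\sigma))^2$ is at most $C$ times the part of $\cD(f)$ that comes from swaps of a low item with a high item.
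\end{enumerate}
\end{Lemma}
\begin{proof}
Take the low items from left to right, and slide each one leftwards across all the high items that precede it. This gives a path $\sigma=\sigma_0,\sigma_1,\dots,U_r\sigma$ of adjacent swaps. The pairs exchanged in the first $t$ steps form a staircase, made of the completed rows, together with part of one more row.

A staircase of size at most $t$ is covered by at most $\sqrt t$ rows and $\sqrt t$ columns, namely those of its largest square. So at most $\Delta(2\sqrt t+1)$ of the $t$ pairs are exceptional, and
\begin{equation}\label{eq:decay}
\pi(\sigma)\le e^{-\epsilon t+(B+\epsilon)\Delta(2\sqrt t+1)}\pi(\sigma_t)\le Ce^{-\epsilon t/2}\pi(\sigma_t).
\end{equation}
Apply this at the end of the path and sum over partitions. Since $\sum_te^{3\sqrt t-\epsilon t/2}<\infty$, this proves (a).

For (b), the Cauchy--Schwarz inequality gives
\[
(f(\sigma)-f(U_r\sigma))^2\le C\sum_te^{\epsilon t/4}(f(\sigma_t)-f(\sigma_{t+1}))^2 .
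\]
Given $t$ and the transition $(\sigma_t,\sigma_{t+1})$, we recover $\sigma$ from the lengths of the completed rows. These form a partition of an integer that is at most $t$. By~\eqref{eq:decay}, a transition $(\eta,\eta')$ therefore receives total weight at most $C\pi(\eta)\sum_t(t+1)e^{3\sqrt t-\epsilon t/4}\le C\pi(\eta)$.
\end{proof}

\subsection{From One Threshold to All Thresholds.}
\begin{Lemma}\label{lem:linear}
There is $C_0=C_0(\epsilon,\Delta,B)$ such that $R(\p)\le C_0ns$.
\end{Lemma}
\begin{proof}
Fix an interval $V_c$. Let $X$ be the set of items below it and $Y$ the set of items above it. For orders $\alpha,\beta,\gamma$ of $X,V_c,Y$, the three quantities
\begin{equation}\label{eq:three}
\pi\{\sigma:\sigma|_X=\alpha,\ \sigma|_{V_c}=\beta,\ \sigma|_Y=\gamma\},\qquad \pi(\alpha\beta\gamma),\qquad \pi_X(\alpha)\pi_{V_c}(\beta)\pi_Y(\gamma)
\end{equation}
are within a factor $C$ of each other. The first two are comparable by two uses of Lemma~\ref{lem:cut}(a). The last two are proportional, and the first and third both sum to $1$. The same comparison holds for a division into two parts.

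Let $\sigma,\tau$ be independent samples from $\pi$. Let $\eta_c$ list $V_1\cup\dots\cup V_c$ in the order of $\tau$, followed by the remaining items in the order of $\sigma$. Then $\eta_0=\sigma$ and $\eta_k=\tau$. We pass from $\eta_{c-1}$ to $\eta_c$ in three steps:
\[
\tau|_X\;\sigma|_{V_c\cup Y}\ \longrightarrow\ \tau|_X\;\sigma|_{V_c}\;\sigma|_Y\ \longrightarrow\ \tau|_X\;\tau|_{V_c}\;\sigma|_Y\ \longrightarrow\ \tau|_{X\cup V_c}\;\sigma|_Y .
\]
Let $\cD_c(f)$ be the part of $\cD(f)$ from swaps that involve an item of $V_c$. We bound the mean square change of $f$ in each step. By~\eqref{eq:three}, at the cost of a factor $C$ we may treat the orders appearing in that step as independent samples from the corresponding restrictions.

For the first step, fix $\tau|_X$ and apply Lemma~\ref{lem:cut}(b) to the restriction to $V_c\cup Y$. Converting the product weights back to $\pi$ by~\eqref{eq:three} gives the bound $C\cD_c(f)$. The third step is handled in the same way, using the restriction to $X\cup V_c$. For the second step, Theorem~\ref{thm:GZ} and~\eqref{eq:three} give $C|V_c|^2\cD_c(f)$.

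Since $\sum_c\cD_c\le2\cD$, the triangle and Cauchy--Schwarz inequalities yield
\[
2\Var f=\E(f(\sigma)-f(\tau))^2\le C\Big(\sum_c|V_c|\sqrt{\cD_c(f)}\Big)^2\le C\Big(\sum_c|V_c|^2\Big)\cD(f)\le Cns\,\cE(f).\qedhere
\]
\end{proof}

To remove the factor $n$ we use a finite-size criterion. Criteria with an inverse-square threshold are due to Gosset and Mozgunov~\cite{GM}, building on Knabe~\cite{Knabe}; see~\cite{LL} for open boundaries. Appendix~\ref{app:knabe} gives a short proof of the form we need.

\begin{Lemma}\label{lem:knabe}
Let $\p$ be any parameter set and let $m\ge1$. If every restriction of $\p$ to at most $m+1$ items has $R\le m^2/32$, then $R(\p)\le m^2$.
\end{Lemma}

Take $m=\lceil64C_0s\rceil$. By Lemma~\ref{lem:linear}, restrictions to at most $m+1$ items have $R\le2C_0ms\le m^2/32$. Hence $R(\p)\le m^2$, which proves Theorem~\ref{thm:upper}.

\section{Bounded $k$-Classes Without Large Traps Mix Rapidly}\label{sec:traps}
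Recall that a trap of order $m$ is an item $v$ together with sets $X,Y$ of size $m$ such that $g_{vx}$, $g_{xy}$ and $g_{yv}$ are positive for all $x\in X$ and $y\in Y$. In the next two theorems the implied constants depend only on $\F$.

\begin{theorem}\label{thm:tri}
Fix $\epsilon>0$. Let $\F$ be a hereditary family of $\epsilon$-bounded $k$-classes, where $k$ may vary from member to member.
\begin{enumerate}
\item[(a)] If $\F$ has traps of every order, then $T_\F(n)=e^{\Omega(n)}$.
\item[(b)] Otherwise, every member with $n\ge2$ items and largest class size $s$ has $\trel=\Theta(ns^2)$. In particular, $T_\F(n)=\Theta(n)$ if the class sizes in $\F$ are bounded, and $T_\F(n)=\Theta(n^3)$ if they are not.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:fast}
Let $\F$ be any hereditary family. If there are $\epsilon>0$ and $\Delta$ such that every member is $(\epsilon,\Delta,1)$-ordered, then $T_\F(n)=\Theta(n)$. Otherwise $T_\F(n)=\Omega(n^3)$.
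\end{theorem}

We first check that a trap is slow whatever the probabilities inside $X$ and $Y$ may be.

\begin{Lemma}\label{lem:trap}
Suppose $V=\{v\}\cup X\cup Y$ with $X,Y$ nonempty, and $g_{vx},g_{xy},g_{yv}\ge\epsilon$ for all $x\in X$ and $y\in Y$. Then $R(\p)\ge c\,e^{\epsilon\min\{|X|,|Y|\}}$, where $c=c(\epsilon,B)>0$.
\end{Lemma}
\begin{proof}
Sample from $\pi_{X\cup Y}$, and let $N$ count the pairs $(x,y)\in X\times Y$ with $y$ before $x$. By~\eqref{eq:U}, with $X$ as the low items, $\Pr(N=t)\le e^{3\sqrt t-\epsilon t}$.

Let $T$ be the set of the first $|X|$ items and $T'$ the set of the others. If $T$ contains $z$ items of $Y$, then $T'$ contains $z$ items of $X$, so $z^2\le N$. It follows that
\[
g(v,T)\ge\epsilon|X|-2B\sqrt N\qquad\text{and}\qquad g(v,T')\le-\epsilon|Y|+2B\sqrt N .
\]
The expectation of $e^{2B\sqrt N}$ is at most a constant $C$. In the notation of Lemma~\ref{lem:single}, this gives
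\[
\frac{w(|X|)}{w(0)}=\E e^{-g(v,T)}\le Ce^{-\epsilon|X|},\qquad\frac{w(|X|)}{w(n-1)}=\E e^{g(v,T')}\le Ce^{-\epsilon|Y|},
\]
and that lemma completes the proof.
\end{proof}

Next we show that the absence of large traps forces a global order. Traps are defined in any tournament, by reading an arc $i\to j$ as ``$i$ beats $j$''. An arc is \emph{backward} in an ordering if it points from a later vertex to an earlier one. The quantity bounded below is the \emph{degreewidth} of Davot et al.~\cite{DIRT}. Sorting by degree is a standard way to estimate such parameters.

\begin{Lemma}\label{lem:ramsey}
For every $m$ there is $\Delta$ such that any tournament with no trap of order $m$ has an ordering in which each vertex lies on at most $\Delta$ backward arcs.
\end{Lemma}
\begin{proof}
By the bipartite Ramsey theorem, there is $N$ such that every orientation of $K_{N,N}$ contains a $K_{m,m}$ with all arcs directed toward the same side. For distinct vertices $u,u'$ let
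\[
X=\{x:u\to x\to u'\},\qquad Y=\{y:u'\to y\to u\}.
\]
Suppose both sets have at least $N$ elements. Then there are $m$-element subsets $X'$ and $Y'$ with either $X'\to Y'$ or $Y'\to X'$. This gives a trap $u\to X'\to Y'\to u$ or $u'\to Y'\to X'\to u'$. Hence $\min\{|X|,|Y|\}<N$.

Order the vertices by nonincreasing outdegree, and let $u'\to u$ be a backward arc. The outdegree of $u$ minus that of $u'$ equals $|X|-|Y|-1$ and is nonnegative. So fewer than $N$ vertices $y$ satisfy $u'\to y\to u$.

Consequently the tails of the backward arcs into a given vertex span a tournament with all outdegrees below $N$. There are therefore fewer than $2N$ of them. The same argument with indegrees applies to the heads of the backward arcs out of a given vertex. We may take $\Delta=4N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
For (a), restrict a large trap to $n$ items with $|X|,|Y|\ge\lfloor(n-1)/2\rfloor$ and apply Lemma~\ref{lem:trap}.

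For (b), suppose $\F$ has no trap of order $m$, and let $\p\in\F$. Form a tournament by putting $i\to j$ when $g_{ij}>0$ and orienting each class transitively. A directed triangle must meet three different classes, and each arc in the definition of a trap lies on a directed triangle. So this tournament has no trap of order $m$. Take the ordering given by Lemma~\ref{lem:ramsey}.

Choose a median member of each class in this ordering. Relabel the items so that the classes are intervals, arranged in the order of their medians. Fix a class with median $v$, and consider another class that now lies on the wrong side of it according to the sign of $g$. At least half of the members of that other class formed backward arcs with $v$. So all such classes together have at most $2\Delta$ items. Thus $\p$ is $(\epsilon,2\Delta,s)$-ordered, and Theorem~\ref{thm:upper} gives the upper bound.

For the lower bound, let $f$ be the rank of a fixed item of the largest class among the members of that class. By symmetry $f$ is uniform on $\{1,\dots,s\}$. Also $\cD(f)\le2$, so $R(\p)\ge(s^2-1)/6$. Moreover, every parameter set with $n\ge2$ has $R\ge1/2$, because $E_a$ annihilates the indicator of $\sigma(1)<\sigma(2)$ for all $a\ge3$. Finally, if the class sizes are unbounded, then $\F$ contains the unbiased set of every size.
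\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
The first statement follows from Theorem~\ref{thm:upper} and the bound $R\ge1/2$. Assume now that no suitable $\epsilon$ and $\Delta$ exist. There are two cases.

Suppose that for every $n$, some member of $\F$ has an item $v$ with $n-1$ partners $j$ such that $|g_{vj}|<1/n$. Restrict to these $n$ items. By Lemma~\ref{lem:single}, each position of $v$ has probability at least $e^{-2}/n$. The position $f$ of $v$ then has $\Var f=\Omega(n^2)$ and $\cD(f)\le2$. So $T_\F(n)=\Omega(n^3)$.

Otherwise there are $\epsilon>0$ and $d$ such that every item of every member lies in at most $d$ \emph{weak} pairs, meaning pairs with $|g_{ij}|<\epsilon$. Orient the weak pairs arbitrarily and the others by the sign of $g$. These tournaments contain traps of every order, since otherwise Lemma~\ref{lem:ramsey} would make every member $(\epsilon,\Delta+d,1)$-ordered. Take a trap of order $(d+1)m+d$. Delete the weak partners of $v$, keep $m$ items of $X$, and delete their weak partners from $Y$. What remains contains a trap of order $m$ that satisfies the hypothesis of Lemma~\ref{lem:trap}. So $T_\F(n)=e^{\Omega(n)}$.
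\end{proof}

\section{Random Biases with Nonzero Mean Mix Rapidly}\label{sec:pos}
From now on $\p$ is random. We say that an event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}\label{thm:pos}
Fix $B$ and $\mu\ne0$. Let the $g_{ij}$, $1\le i<j\le n$, be independent, each with mean $\mu$ and values in $[-B,B]$. There is $C=C(\mu,B)$ such that $\tmix\le n^C$ with high probability.
\end{theorem}

In noisy sorting, an unknown order is chosen uniformly. Each pair is compared once, and the answers are independently correct with probability $p$. Set $p_{i,j}=p$ if $i$ is reported to precede $j$, and $p_{i,j}=1-p$ otherwise. Then $\pi$ is the posterior distribution of the unknown order. If we label the items by their true ranks, the hypothesis of Theorem~\ref{thm:pos} holds with $\mu=(2p-1)\ln\frac p{1-p}$.

\begin{Corollary}\label{cor:noisy}
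Fix $p\in(1/2,1)$. With high probability over the comparisons, $\mn$ mixes to the posterior of the noisy sorting model in polynomial time.
\end{Corollary}

We turn to the proof of Theorem~\ref{thm:pos}. By reversing the labels we may assume $\mu>0$. Constants $C,C_1,C_2$ now depend only on $\mu$ and $B$, and $n$ is large. Set
\[
\kappa=\frac\mu B,\qquad \Lambda=\Big\lceil\frac4\kappa\Big\rceil,\qquad \gamma=\frac\kappa{32},\qquad \theta=\frac\gamma{100\Lambda},\qquad \rho=\frac{\kappa\theta}{100},\qquad q=\Big\lceil\frac4{\kappa\rho}\Big\rceil .
\]
Let $\ell=\lceil K\ln n\rceil$ and $M=q\ell$, where $K=K(\mu,B)$ is a large constant. In particular we require $M\ge2\ln n$ and $\mu\rho M/4\ge3\ln n$.

Write $g_{ij}=\mu\operatorname{sgn}(j-i)+\xi_{ij}$, and define $\xi(i,X)$ in the same way as $g(i,X)$. Randomness enters only through the following lemma, which is proved in Appendix~\ref{app:random}. We assume its conclusions for the rest of the section.

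\begin{Lemma}\label{lem:random}
If $K$ is large enough, the following hold with high probability.
\begin{enumerate}
\item[(R1)] For every set $X$ of at most $M$ items, fewer than $\rho\ell/2$ items $i\notin X$ have $|\xi(i,X)|>\mu\rho M/2$.
\item[(R2)] For every item $i$ and every interval $J$ of at most $2M$ labels, $|\xi(i,J)|\le\mu M/8$.
\item[(R3)] If $Q$ is a union of at most four intervals of labels, then every staircase $F\subseteq Q\times Q$ has $g(F)\ge\mu|F|/2-C_1(|Q|+\ln n)$.
\end{enumerate}
\end{Lemma}

\subsection{Unsorted Permutations Have Improving Moves.}
A \emph{move} is a fixed sequence of swaps of adjacent positions. It acts as a bijection on permutations. We use two kinds of moves.
\begin{itemize}
\item A \emph{slide} carries the item in one position at most $(\Lambda+1)M$ places to the left or right. It is \emph{improving} for $\sigma$ if it lowers $H$ by at least $3\ln n$.
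\item A \emph{gather} selects a subset of a window of at most $2M$ consecutive positions. Working from left to right, it carries the selected items to the left end of the window, preserving their order. It is \emph{improving} for $\sigma$ if it lowers $H$ by at least $3M$ and the energy never exceeds $H(\sigma)+C_2M$ along the way. Here $C_2=(8\Lambda+17)C_1+2B$.
\end{itemize}
There are at most $n^2$ slides and at most $n4^M$ gathers. Gathers are meant for permutations such as $(\frac n2+1,1,\frac n2+2,2,\dots)$, in which a sliding item meets about as many larger items as smaller ones.

Let $W=(4\Lambda+2)M$. Let $\Omega_0$ be the set of permutations in which every inversion $(i,j)$ has $j-i\le W$. Braverman and Mossel~\cite{BM} proved a logarithmic bound on displacements for the global optimum in noisy sorting. We need such a bound for every local optimum.

\begin{Lemma}\label{lem:improve}
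Every permutation with no improving move lies in $\Omega_0$.
\end{Lemma}

The idea of the proof is as follows. An item far from its place can be held only by neighbors whose labels are spread out. Labels can be spread out only if many other items are far from their places. We show that these two requirements cannot both be met.

\begin{proof}
Let $\sigma$ have no improving move. We may assume that $M$ divides $n$. Otherwise, append fewer than $M$ new largest items in increasing order, with $\xi=0$ on all new pairs. This preserves (R1)--(R3). No slide of a new item is improving, and an improving slide of an old item stays improving if we stop it before the new items. The gather used in Step 2 below involves only old items, because no new item lies in an inversion.

Cut the positions into \emph{blocks} of length $M$, numbered $1,\dots,n/M$. Cut each block into $q$ \emph{cells} of length $\ell$. Let $I_t$ be the set of items in block $t$, and let $u_t(r)$ be the fraction of them that are at most $r$.

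\medskip\noindent\textbf{Step 1.} \emph{If $u_t(r)<\frac12-\rho$, then $u_{t'}(r)\le\rho$ for all $t'>t$. If $u_t(r)>\frac12+\rho$, then $u_{t'}(r)\ge1-\rho$ for all $t'<t$.}

Use $r$ as the threshold. Let $X$ be the content of $q$ consecutive cells, and suppose it has fewer than $(1-\rho)M/2$ low items. Let $i$ be a low item in the next cell. Sliding $i$ to the left out of its cell and across $X$ lowers $H$ by at least
\[
\mu\rho M+\xi(i,X)-B\ell\ \ge\ \tfrac34\mu\rho M+\xi(i,X).
\]
This slide is not improving, so $\xi(i,X)<-\mu\rho M/2$. By (R1), the next cell has fewer than $\rho\ell/2$ low items.

Start with $X=I_t$ and advance one cell at a time. In $q$ steps the number of low items in $X$ grows by less than $\rho M/2$, so the argument applies at each step. Hence $u_{t+1}(r)\le\rho$, and we can iterate. The second statement is symmetric, with high items sliding to the right.

\medskip
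We associate two sets of labels with block $t$:
\[
Q_t=\{r:u_t(r)\in(\rho,\tfrac12-\rho)\cup(\tfrac12+\rho,1-\rho)\},\qquad J_t=\{r:\theta<u_t(r)<1-\theta\}.
\]
The set $Q_t$ is a union of two intervals, and $J_t$ is an interval. For $i\in I_t$, the number $Mu_t(i)$ is the rank of $i$ in $I_t$. Therefore
\begin{equation}\label{eq:most}
|I_t\setminus Q_t|\le5\rho M,\qquad |I_t\setminus J_t|\le3\theta M .
\end{equation}
By Step 1, each label lies in at most two of the sets $Q_t$. Call block $t$ \emph{heavy} if $|Q_t|>(4\Lambda+8)M$, and \emph{wide} if $|J_t|>(1+\gamma)M$.

\medskip\noindent\textbf{Step 2.} \emph{If neither $t$ nor $t+1$ is heavy, then $J_t\cap J_{t+1}=\emptyset$.}

Suppose $r$ lies in both sets, and use it as the threshold. Let $Q=Q_t\cup Q_{t+1}$. Call an item of the two blocks \emph{foreign} if it is not in $Q$. There are at most $10\rho M$ foreign items. Block $t$ has at least $(\theta-5\rho)M$ high items of $Q$, and block $t+1$ has at least $(\theta-5\rho)M$ low items of $Q$.

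Give weight $1$ to high items of $Q$, weight $0$ to low items of $Q$, and weight $-4/\kappa$ to foreign items. Remove from the two blocks a prefix of minimum total weight, possibly empty, and call what remains the \emph{window}. The removed prefix has weight at most $0$, so it contains at most $40\rho M/\kappa$ high items of $Q$. Thus the window contains at least $\theta M/2$ high items of $Q$ from block $t$, and all of block $t+1$. By minimality, every prefix of the window has nonnegative weight.

Gather the low items of $Q$ in the window. Whenever an item has just finished moving, the pairs of items of $Q$ exchanged so far form a staircase $F$. Since prefixes have nonnegative weight, there have been at most $\kappa|F|/4$ swaps with foreign items. By (R3), the energy has dropped by at least
\[
g(F)-B\kappa|F|/4\ \ge\ \mu|F|/4-(8\Lambda+17)C_1M .
\]
While one item moves, the energy changes by at most $2BM$. So it never exceeds $H(\sigma)+C_2M$. At the end $|F|\ge(\theta M/2)^2$, and the drop exceeds $3M$ for large $n$. The gather is improving, which is a contradiction.

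\medskip
Let $\alpha(r)$ be the least $t$ with $u_t(r)<1-\theta$, or $n/M+1$ if there is none. Let $\beta(r)$ be the greatest $t$ with $u_t(r)>\theta$, or $0$ if there is none. Both are nondecreasing in $r$. By Step 1, $r\in J_t$ if and only if $\alpha(r)\le t\le\beta(r)$. Call an item $i$ \emph{far} if its block is not in the interval $[\alpha(i)-\Lambda,\beta(i)+\Lambda]$. Let $\varphi$, $h$ and $d$ be the numbers of far items, heavy blocks and wide blocks.

\medskip\noindent\textbf{Step 3.} \emph{We have $\varphi\le9\Lambda\theta Md$.}

Suppose block $t'$ is not wide. By~\eqref{eq:most}, the symmetric difference of $I_{t'}$ and $J_{t'}$ has at most $(\gamma+6\theta)M\le2\gamma M$ elements. By (R2), every item $i$ then has $|\xi(i,I_{t'})|\le\mu M/8+4B\gamma M=\mu M/4$.

Now let $i$ lie in a block $t>\beta(i)+\Lambda$, and suppose that none of the preceding $\Lambda$ blocks is wide. Each of them has $u_{t'}(i)\le\theta$, so $g(i,I_{t'})\ge\mu(1-2\theta)M-\mu M/4\ge\mu M/2$. Sliding $i$ across all of them lowers $H$ by at least $\Lambda\mu M/2-BM\ge BM\ge3\ln n$, which is impossible. The case $t<\alpha(i)-\Lambda$ is symmetric.

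So every far item lies within $\Lambda$ blocks of a wide block. A far item in block $t$ is not in $J_t$, so each block has at most $3\theta M$ far items. Hence $\varphi\le(2\Lambda+1)\cdot3\theta Md$.

\medskip\noindent\textbf{Step 4.} \emph{We have $\varphi\ge Mh$.}

Let $t$ be heavy, and let $i\in Q_t$ be an item that is not far. We claim that $i$ lies within $\Lambda+1$ blocks of a heavy block.

If $\alpha(i)<\beta(i)$, then by Step 2 one of any two consecutive blocks in $[\alpha(i),\beta(i)]$ is heavy, and the claim follows. If $\alpha(i)\ge\beta(i)$, then the block of $i$ is within $\Lambda$ of both $\alpha(i)$ and $\beta(i)$. Step 1 gives $\beta(i)\in\{t-1,t\}$ when $u_t(i)\in(\rho,\frac12-\rho)$, and $\alpha(i)\in\{t,t+1\}$ when $u_t(i)\in(\frac12+\rho,1-\rho)$. The claim follows again.

The sets $Q_t$ of the heavy blocks cover at least $(2\Lambda+4)Mh$ labels. By the claim, at most $(2\Lambda+3)Mh$ of these are not far.

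\medskip\noindent\textbf{Step 5.} \emph{We have $\varphi\ge\gamma M(d-3h)/2$.}

At least $d-3h$ wide blocks $t$ are neither heavy nor adjacent to a heavy block. For such $t$, Step 2 shows that every $i\in J_t$ has $\alpha(i)=\beta(i)=t$, and so belongs to no other $J_{t'}$. More than $\gamma M$ items of $J_t$ lie outside block $t$. By~\eqref{eq:most}, at most $2\Lambda\cdot3\theta M\le\gamma M/2$ of them lie within $\Lambda$ blocks of $t$. The others are far.

\medskip
Steps 3, 4 and 5 together give
\[
Md\le(3+2/\gamma)\varphi\le\frac{45\Lambda\theta}{\gamma}Md=0.45\,Md .
\]
Thus $d=0$, and then $\varphi=h=0$. By Step 2 we have $\alpha(i)\ge\beta(i)$ for every $i$, so each item $i$ lies within $\Lambda$ blocks of $\alpha(i)$. Since $\alpha$ is nondecreasing, the two items of an inversion are at most $(2\Lambda+1)M$ positions apart. It follows that each label differs from its position by at most $(2\Lambda+1)M$. So every inversion $(i,j)$ has $j-i\le W$.
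\end{proof}

\subsection{From Improving Moves to Rapid Mixing.}
\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $\psi$ be a move with at most $n^2$ swaps. Let $A$ be a set of permutations from which $\psi$ never raises the energy by more than $b$. Each initial segment of $\psi$ is a bijection, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:move}
\sum_{\sigma\in A}\pi(\sigma)(f(\sigma)-f(\psi\sigma))^2\le n^4e^b\,\cD(f).
\end{equation}

We first control $f$ on $\Omega_0$. For $\sigma,\tau\in\Omega_0$ and $0\le r\le n$, form the concatenations
\[
\eta_r=\tau|_{\le r}\;\sigma|_{>r},\qquad\eta_r'=\sigma|_{\le r}\;\tau|_{>r}.
\]
Both lie in $\Omega_0$, and $\pi(\eta_r)\pi(\eta'_r)=\pi(U_r\sigma)\pi(U_r\tau)$. The staircases $F_r(\sigma)$ and $F_r(\tau)$ use only labels in $(r-W,r+W]$. So~\eqref{eq:U} and (R3) give $\pi(\sigma)\pi(\tau)\le n^C\pi(\eta_r)\pi(\eta_r')$.

Given $\eta_r$ and $\eta'_r$, the pair $(\sigma,\tau)$ is determined by two partitions that fit in a $W\times W$ box. There are at most $16^W\le n^C$ choices for these. Summing over $\eta'_r$, we find that for every $\eta$,
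\[
\sum_{\sigma,\tau\in\Omega_0:\ \eta_r=\eta}\pi(\sigma)\pi(\tau)\le n^C\pi(\Omega_0)\pi(\eta).
\]
We have $\eta_0=\sigma$ and $\eta_n=\tau$, and $\eta_{r+1}$ arises from $\eta_r$ by carrying item $r+1$ at most $2W$ places to the left. There are at most $n^2$ such moves, and each satisfies~\eqref{eq:move} with $b=2BW$. Subtract a constant from $f$ so that its $\pi$-mean on $\Omega_0$ is zero. Then
\begin{equation}\label{eq:inside}
\sum_{\sigma\in\Omega_0}\pi(\sigma)f(\sigma)^2=\frac1{2\pi(\Omega_0)}\sum_{\sigma,\tau\in\Omega_0}\pi(\sigma)\pi(\tau)(f(\sigma)-f(\tau))^2\le n^C\cD(f).
\end{equation}

For each $\sigma\notin\Omega_0$, use Lemma~\ref{lem:improve} to choose an improving move, and let $\sigma^+$ be its result. For every $\tau$,
\[
\pi\{\sigma\notin\Omega_0:\sigma^+=\tau\}\le\big(n^2n^{-3}+n4^Me^{-3M}\big)\pi(\tau)\le\pi(\tau)/4 .
\]
There are at most $n^C$ slides and gathers. Where it is improving, each satisfies~\eqref{eq:move} with $b=O(\ln n)$. Therefore
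\[
\sum_{\sigma\notin\Omega_0}\pi(\sigma)f(\sigma)^2\le2\sum_{\sigma\notin\Omega_0}\pi(\sigma)\Big(f(\sigma^+)^2+(f(\sigma)-f(\sigma^+))^2\Big)\le\tfrac12\E_\pi f^2+n^C\cD(f).
\]
Adding~\eqref{eq:inside} and rearranging gives $\Var f\le\E_\pi f^2\le n^C\cE(f)$. So $R(\p)$, and hence $\tmix$, is polynomially bounded.
\end{proof}

\section{Random Biases with Mean Zero Mix Slowly}\label{sec:zero}
\begin{theorem}\label{thm:zero}
Let the $g_{ij}$, $1\le i<j\le n$, be independent samples from a fixed distribution on $[-B,B]$ with mean $0$ and variance $s^2>0$. Then $\trel\ge e^{\sqrt n}$ with high probability.
\end{theorem}

We first show that items with a poor overall record avoid the front of the list. We then bias one item $v$ slightly, so that it tends to lose to these items and to beat the others. This creates an approximate trap.

For an order $\tau$ of any set of items, let $S(\tau)=\sum_{a<b}g_{\tau(a)\tau(b)}$. Then $\pi_X(\tau)=e^{S(\tau)/2}/Z_X$, where $Z_X$ is the normalizing constant. The next estimate follows from the bisection argument of de la Vega~\cite{dlV}, which we include in Appendix~\ref{app:S}.

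\begin{Lemma}\label{lem:S}
Fix $\delta\in(0,1]$ and let $m=\lfloor\delta n\rfloor$. With high probability, every order $\tau$ of every set of $m$ items has $|S(\tau)|\le Cm^{3/2}\sqrt{\ln(e/\delta)}$, where $C$ depends only on $B$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Independently of $g$, choose a uniform set $N$ of $\lfloor\ln n\rfloor$ items and a uniform $v\in N$. Put $V'=V\setminus N$. Call $j\in V'$ a \emph{loser} if $g(j,V')\le-s\sqrt n$. By the central limit theorem, each $j$ is a loser with probability at least $0.15$ for large $n$. Two of these sums share only one term, so they are asymptotically independent. By Chebyshev's inequality, there are at least $n/10$ losers with high probability.

Choose $b\in(0,B)$ such that $\Pr(g_{12}\ge2b)$ and $\Pr(g_{12}\le-2b)$ are both at least $b$. Set
\[
c_1=b(1-e^{-b}),\qquad c_2=\frac b{4B},\qquad\zeta=\frac{c_1c_2}{4(c_1+20e^{2B})}.
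\]

\noindent\textbf{Losers avoid the front.} Let $m=\lfloor\delta n\rfloor$ for a small constant $\delta>0$. Let $T$ be the set of the first $m$ items in an order $\tau$ of $V\setminus v$. Suppose $T$ contains more than $\zeta m$ losers. Move these losers to the front of the list, which only reorders $T$. Then move them together to the back. By antisymmetry of $g$, the second operation changes $S$ by $-2\sum_jg(j,V\setminus v)$, where $j$ runs over the moved items. By Lemma~\ref{lem:S}, the two operations increase $S$ by at least
\[
2\zeta m\,(s\sqrt n-B\ln n)-2Cm^{3/2}\sqrt{\ln(e/\delta)} .
\]
Fix $\delta$ so small that this is $\Omega(n^{3/2})$. There are fewer than $n!$ orders, so with high probability
\begin{equation}\label{eq:front}
\pi_{V\setminus v}\{T\text{ contains more than }\zeta m\text{ losers}\}\le e^{-\Omega(n^{3/2})}.
\end{equation}

\noindent\textbf{A typical item has moderate weights.} For any item $u$ let $Y_u=\ln(Z_V/Z_{V\setminus u})$. Placing $u$ first or last shows that $Y_u\ge|g(u,V)|/2\ge0$. Let $S_u$ be the part of $S$ that comes from pairs containing $u$. By Jensen's inequality,
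\[
ne^{-Y_u}=\E_\pi e^{-S_u/2}\ge e^{-\E_\pi S_u/2}.
\]
Since $\sum_uS_u=2S$, Lemma~\ref{lem:S} gives $\sum_uY_u\le n\ln n+\max S\le C'n^{3/2}$ with high probability, where $C'=C'(B)$.

Fix a large constant $A$. As $v$ is uniform and independent of $g$, we have $Y_v\le A\sqrt n$ with probability at least $1-C'/A-o(1)$. The permutations with exactly $m$ items before $v$ contribute $e^{g(v,V)/2}\,\E_\tau e^{-g(v,T)}$ to $e^{Y_v}$, where $\tau\sim\pi_{V\setminus v}$. So on this event
\begin{equation}\label{eq:cavity}
g(v,V)\le2A\sqrt n\qquad\text{and}\qquad\E_\tau e^{-g(v,T)}\le e^{2A\sqrt n}.
\end{equation}

\noindent\textbf{Planting a trap.} Let $t=3(4A+3)/(c_1c_2\delta)$, and let $g'$ be an independent copy of $g$. We form an antisymmetric array $g^*$ from $g$ by making the following changes, independently for each $j\in V'$.
\begin{itemize}
\item If $j$ is not a loser, replace $g_{vj}$ by $\max\{g_{vj},g'_{vj}\}$ with probability $t/\sqrt n$.
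\item If $j$ is a loser, replace $g_{vj}$ by $\min\{g_{vj},g'_{vj}\}$ with probability $20t/\sqrt n$.
\end{itemize}

We claim that the laws of $g$ and $g^*$ are at total variation distance $o(1)$. Condition on $N$ and on the entries inside $V'$, which determine the losers. The likelihood ratio is $|N|^{-1}\sum_{u\in N}L_u$, where $L_u$ is the ratio given $v=u$. Each $L_u$ depends only on $(g_{uj})_{j\in V'}$, so the $L_u$ are independent with mean $1$ under the original law. The maximum or minimum of two independent copies has density between $0$ and $2$ with respect to one copy. Hence $\E L_u^2\le(1+400t^2/n)^n\le e^{400t^2}$. The likelihood ratio thus has variance $O(1/\ln n)$, and the claim follows.

\medskip\noindent\textbf{The planted chain is slow.} Condition on $N$, $v$ and the entries inside $V'$, and suppose there are at least $n/10$ losers. Then $g^*(v,V)-g(v,V)$ is a sum of independent terms with total mean $-\Omega(\sqrt n)$ and total variance $O(\sqrt n)$. So $g^*(v,V)\le g(v,V)$ with high probability.

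Now condition on $g$, $N$ and $v$, and assume~\eqref{eq:front} and~\eqref{eq:cavity}. Write $\E^*$ for the expectation over the planting, which does not change $\pi_{V\setminus v}$. For a fixed set $T$,
\[
\E^*e^{-g^*(v,T)}=e^{-g(v,T)}\prod_{j\in T}\E^*e^{g_{vj}-g^*_{vj}} .
\]
A loser contributes a factor of at most $1+20e^{2B}t/\sqrt n$. Any other item contributes at most $1$. If such an item lies in $V'$ and has $g_{vj}\le b$, it contributes at most $1-c_1t/\sqrt n$.

The product is always at most $e^{O(\sqrt n)}$. So when we average over $\tau$, the sets $T$ with $g(v,T)>bm/2$ contribute $e^{-\Omega(n)}$. By~\eqref{eq:front}, so do the sets with more than $\zeta m$ losers. Each remaining $T$ has at least $c_2m$ items with $g_{vj}\le b$. Its product is at most
\[
\exp\Big(-\frac t{\sqrt n}\big(c_1(c_2m-\zeta m-\ln n)-20e^{2B}\zeta m\big)\Big)\le e^{-c_1c_2\delta t\sqrt n/3}=e^{-(4A+3)\sqrt n}.
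\]
With~\eqref{eq:cavity}, this gives $\E^*\E_\tau e^{-g^*(v,T)}\le2e^{-(2A+3)\sqrt n}$.

Let $w$ be as in Lemma~\ref{lem:single}, for the parameters $g^*$. By Markov's inequality, with probability at least $1-C'/A-o(1)$ we have both
\[
\frac{w(m)}{w(0)}\le e^{-(2A+2)\sqrt n}\qquad\text{and}\qquad\frac{w(n-1)}{w(0)}=e^{-g^*(v,V)}\ge e^{-2A\sqrt n}.
\]
Lemma~\ref{lem:single} then gives $\trel\ge e^{\sqrt n}$ for $g^*$. By the claim, the same bound holds for $g$ with probability at least $1-C'/A-o(1)$. Since $A$ was arbitrary, the theorem follows.
\end{proof}

\appendix
\section{Appendix}
\subsection{Proving the Finite-Size Criterion}\label{app:knabe}
We prove Lemma~\ref{lem:knabe}. Let $c_a=\min\{a,m+1-a\}$ for $1\le a\le m$, and let $c_a=0$ otherwise. Set $E_a=0$ for $a\notin[1,n-1]$. For each integer $j$ define
\[
A_j=\sum_ac_{a-j}E_a,\qquad L_j=\sum_{j<a\le j+m}E_a .
\]
Let $f$ be a unit eigenfunction of $L$ with eigenvalue $\lambda=1/R(\p)$.

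Let $f_j$ be $f$ minus its conditional expectation given the entries outside positions $j+1,\dots,j+m+1$. The hypothesis gives $\|f_j\|^2\le(m^2/32)\langle f,L_jf\rangle$. Since $A_j$ annihilates that conditional expectation, $\langle f,A_jf\rangle=\langle f_j,A_jf\rangle\le\|f_j\|\,\|A_jf\|$. Summing over $j$ and applying Cauchy--Schwarz gives
\[
\Big(\lambda\sum_ac_a\Big)^2\le\frac{m^2}{32}\cdot m\lambda\cdot\sum_j\|A_jf\|^2 .
\]
As $\sum_ac_a\ge m^2/4$, we get $\sum_j\|A_jf\|^2\ge2m\lambda$.

On the other hand, $\sum_jA_j^2=\sum_{a,b}\chi(|a-b|)E_aE_b$, where $\chi(d)=\sum_ac_ac_{a+d}$. The function $\chi$ is nonincreasing for $d\ge0$, because $c$ is a sum of indicators of concentric intervals. For $|a-b|\ge2$ the product $E_aE_b$ is positive semidefinite. Hence
\[
\sum_j\|A_jf\|^2\le\chi(1)\lambda^2+(\chi(0)-\chi(1))\lambda .
\]
Here $\chi(1)\le m^3$ and $\chi(0)-\chi(1)=\frac12\sum_a(c_{a+1}-c_a)^2\le m$. So $2m\lambda\le m^3\lambda^2+m\lambda$, which gives $\lambda\ge m^{-2}$.\qed

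\subsection{Proving Properties (R1)--(R3)}\label{app:random}
We prove Lemma~\ref{lem:random}. Each $\xi_{ij}$ has mean zero and lies in an interval of length $2B$. By Hoeffding's inequality, $\E e^{y\xi_{ij}}\le e^{y^2B^2/2}$, and a sum over $z$ distinct pairs exceeds $x$ in absolute value with probability at most $2e^{-x^2/(2B^2z)}$.

For (R1), fix $X$. The sums $\xi(i,X)$ with $i\notin X$ are independent. There are at most $(n+1)^{2M}$ ways to choose $X$ together with $\lceil\rho\ell/2\rceil$ items outside it. So (R1) fails with probability at most
\[
(n+1)^{2M}\big(2e^{-\kappa^2\rho^2M/8}\big)^{\rho M/(2q)},
\]
which tends to $0$ when $K$ is large. Similarly, (R2) fails with probability at most $2n^3e^{-\kappa^2M/256}$.

For (R3), let $y=\mu/(2B^2)$. Each staircase $F$ satisfies
\[
\E\,e^{-y(g(F)-\mu|F|/2)}\le e^{-\kappa^2|F|/8}.
\]
Define the degree of an item to be the number of pairs of $F$ that contain it. A staircase is determined by its threshold and its degrees, because a row of length $d$ consists of the $d$ high items of largest degree. The degrees sum to $2|F|$. So the sum of the above expectations over all staircases in $Q\times Q$ is at most $n(1-e^{-\kappa^2/16})^{-|Q|}$. If $C_1$ is large, Markov's inequality shows that (R3) fails for a given $Q$ with probability at most $n^{-9}$. There are $O(n^8)$ choices of $Q$.\qed

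\subsection{Bounding $S$ for All Orders}\label{app:S}
We prove Lemma~\ref{lem:S}. Split $\tau$ into two nearly equal halves, split each half again, and continue down to single items. Let $S^{(j)}$ be the contribution to $S(\tau)$ of the pairs first separated in round $j\ge1$. There are at most $m^22^{-j}$ such pairs.

The sum $S^{(j)}$ is determined by the set of $m$ items and its division into $2^j$ ordered parts. There are at most $(en/m)^m2^{jm}$ choices for these. For each choice, Hoeffding's inequality shows that
\[
|S^{(j)}|\le2B\,2^{-j/2}m^{3/2}\sqrt{j+\ln(en/m)}
\]
fails with probability at most $2e^{-2m(j+\ln(en/m))}$. By a union bound, with high probability the inequality holds for all choices and all $j$. Summing over $j$ gives the lemma.\qed

\end{document}
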